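\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathcal{P}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Characterization of\\ Balanced Coherent Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group whose orbits all afford the same permutation character gives rise to a balanced coherent configuration. Hirasaka and Sharafdini characterized balanced configurations by their central primitive idempotents. We derive their theorem directly from Wedderburn's theorem and one sum of squares. The same identity shows that a configuration with $n$ fibers is balanced as soon as exactly $1/n$ of its basis relations lie inside fibers. We also give short proofs of their three accompanying theorems. In particular, we prove without any classification of small association schemes that a reduced balanced configuration with fibers of size at most $11$ has at most two fibers.

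\medskip
\noindent\emph{Keywords:} coherent configurations, balanced schemes, reduced schemes, central primitive idempotents.
\end{abstract}

\section{Introduction}

Suppose that a finite permutation group has orbits $\Omega_1,\dots,\Omega_n$, affording the characters $\pi_1,\dots,\pi_n$. It has $\langle\pi_i,\pi_j\rangle$ orbits on $\Omega_i\times\Omega_j$. If this number is independent of $i$ and $j$, then each $\pi_i$ is at distance zero from the mean of $\pi_1,\dots,\pi_n$, so the characters coincide. We shall see that this familiar computation needs no group. Our terminology is that of Hirasaka and Sharafdini \cite{HS}.

\begin{definition}
A \emph{coherent configuration}, or \emph{scheme}, is a pair $\C=(V,\R)$, where $V$ is a nonempty finite set and $\R$ is a partition of $V\times V$ into nonempty \emph{basis relations}, such that:
\begin{enumerate}[(i)]
\item the diagonal $\Delta_V$ is a union of basis relations;
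\item the transpose $R^t$ of a basis relation $R$ is a basis relation;
\item for $R,S,T\in\R$, all pairs $(u,v)\in T$ have the same number $c_{RS}^T$ of points $w$ with $(u,w)\in R$ and $(w,v)\in S$.
\end{enumerate}
\end{definition}

The sets $X\subseteq V$ with $\Delta_X\in\R$ are the \emph{fibers}, and they form a partition $\Fib(\C)$ of $V$. For fibers $X,Y$ let $\R_{X,Y}$ be the set of basis relations contained in $X\times Y$. Put $\R_X=\R_{X,X}$ and $\C_X=(X,\R_X)$.

\begin{definition}
A scheme is \emph{$r$-balanced}, or just \emph{balanced}, if every $\R_{X,Y}$ has the same size $r$. If moreover it has $n$ fibers, each of size $m$, it is an \emph{$(m,n,r)$-scheme}.
\end{definition}

Write $\p(\C)$ for the set of central primitive idempotents of the adjacency algebra of $\C$. For $P\in\p(\C)$ let $n_P$ be its degree and $P_X$ its restriction to the fiber $X$ (see Section~\ref{sec:prelim}). The main theorem of \cite{HS} is the following.

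\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm:1}
A scheme $\C$ is balanced if and only if, for every fiber $X$, the map $P\mapsto P_X$ is a bijection from $\p(\C)$ onto $\p(\C_X)$ and $n_P=|\Fib(\C)|\,n_{P_X}$ for all $P\in\p(\C)$.
\end{theorem}

The proof in \cite{HS}, which is the only earlier one we know, quotes two results: a restriction theorem of Evdokimov and Ponomarenko, and a formula of Higman \cite{H75,H87} for $|\R_{X,Y}|$ (see \cite[Theorem 2.5, Proposition 2.7]{HS}). It compares the fibers in pairs by a chain of inequalities. It first shows that every idempotent is supported on every fiber, and then recovers the degrees from the equality case of the Cauchy--Schwarz inequality.

Our proof quotes only Wedderburn's theorem. We cut the simple components into blocks along the fibers and compute the variance of the block sizes. Blocks of size zero are allowed, so supports need no separate treatment, and the single identity \eqref{eq:var} gives the bijection and the degrees together. Such block decompositions are standard (see \cite{H75} and \cite[Section 2]{IM}), and the positivity involved is the one behind Cauchy--Schwarz. The simplification is that one count replaces all the intermediate steps. That count also needs less than the hypothesis of the theorem (Corollary~\ref{cor:count}).

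For completeness we prove the other three theorems stated in the introduction of \cite{HS}. The notation $\C=\C_1\boxplus\C_2$ means that the fibers are divided into two families, inducing the schemes $\C_1$ and $\C_2$, and that $|\R_{X,Y}|=1$ when $X$ and $Y$ belong to different families.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{thm:2}
A scheme $\C$ satisfies
\begin{enumerate}[(i)]
\item $|\p(\C)|=1$ exactly when it is $1$-balanced;
\item $|\p(\C)|=2$ exactly when $\C=\C_1\boxplus\C_2$, where $\C_2$ is $2$-balanced and $\C_1$ is $1$-balanced or absent.
\end{enumerate}
\end{theorem}

A balanced scheme is \emph{reduced} if no basis relation is a bijection between two distinct fibers \cite[Section 4]{HS}.

\begin{theorem}[{\cite[Theorem 1.3]{HS}}]\label{thm:3}
A reduced $(m,n,r)$-scheme has $n=1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m<2r$;
\item for some fiber $X$ and some prime $p\nmid m$, all valencies of $\C_X$ are powers of $p$.
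\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HS}}]\label{thm:4}
Every reduced $(m,n,r)$-scheme with $m\leq11$ has $n\leq2$.
\end{theorem}

The original proof of Theorem~\ref{thm:4} goes through a table of $27$ cases drawn from the classification of small association schemes. It also uses the theorem of Hanaki and Uno \cite{HU} and a statement of Higman \cite[(3.2)]{H95}. A gap in the proof of the latter was reported in \cite{SH}, whose results cover the two affected cases $(m,r)=(7,3),(11,3)$. Our proof uses none of these results.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:char} begins with the proof of Theorem~\ref{thm:1} and then treats Theorem~\ref{thm:2}. Theorems~\ref{thm:3} and~\ref{thm:4} are proved in Sections~\ref{sec:red} and~\ref{sec:enum}, respectively.

\section{Preliminaries}\label{sec:prelim}

Let $\C=(V,\R)$ be a scheme with $n$ fibers, and let $A_R$ be the $\set{0,1}$-matrix of $R\in\R$. These matrices form a basis of the \emph{adjacency algebra} $\A\subseteq\Mat_V(\CC)$, in which $A_RA_S=\sum_Tc_{RS}^TA_T$. The support of any matrix in $\A$ is a union of basis relations.

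The matrices $I_X=A_{\Delta_X}$, $X\in\Fib(\C)$, are orthogonal idempotents whose sum is the identity $I$. Each $I_XA_RI_Y$ is $0$ or $A_R$, so every basis relation belongs to some $\R_{X,Y}$, and
\[
\A_{X,Y}:=I_X\A I_Y\quad\text{has dimension}\quad|\R_{X,Y}|.
\]
We identify $\A_{X,X}$ with the adjacency algebra of $\C_X$.

Being closed under conjugate transposition, $\A$ is semisimple. Wedderburn's theorem therefore gives an identification
\begin{equation}\label{eq:wed}
\A=\bigoplus_{P\in\p(\C)}\End_\CC(W_P),
\end{equation}
where the $W_P$ are the simple $\A$-modules and $P$ is the identity of $\End_\CC(W_P)$. By definition, $n_P=\dim W_P$ and $P_X=PI_X$.

The remaining notation is not needed for Theorem~\ref{thm:1}. For $R\in\R_{X,Y}$ and $x\in X$ put $R(x)=\set{y\mid(x,y)\in R}$. Its size $d_R=c_{RR^t}^{\Delta_X}$ is the \emph{valency} of $R$. If $|X|=|Y|$, then $d_{R^t}=d_R$. The valencies of the members of $\R_{X,Y}$ form a multiset $d_{X,Y}$ with sum $|Y|$. We write $J_{X,Y}$ for the $\set{0,1}$-matrix of $X\times Y$.

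\section{Characterization of balanced schemes}\label{sec:char}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
We have $W_P=\bigoplus_XI_XW_P$. Put $a_{P,X}=\dim I_XW_P\geq0$, so that $\sum_Xa_{P,X}=n_P$. In bases adapted to these decompositions, multiplying by $I_X$ on the left and by $I_Y$ on the right picks out the $(X,Y)$ block of each summand of \eqref{eq:wed}:
\begin{equation}\label{eq:block}
\A_{X,Y}=\bigoplus_P\Mat_{a_{P,X}\times a_{P,Y}}(\CC).
\end{equation}
For $Y=X$ the summand indexed by $P$ is a full matrix algebra with identity $P_X$. So the $P_X$ with $a_{P,X}>0$ are distinct, they make up $\p(\C_X)$, and $n_{P_X}=a_{P,X}$. The condition in the theorem therefore says exactly that
\begin{equation}\label{eq:equal}
a_{P,X}=n_P/n\qquad\text{for all $P$ and $X$}.
\end{equation}
If \eqref{eq:equal} holds, then all the spaces \eqref{eq:block} have the same dimension, and $\C$ is balanced. Conversely, taking dimensions in \eqref{eq:wed} and \eqref{eq:block} gives
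\begin{equation}\label{eq:var}
\sum_{P,X}\Big(a_{P,X}-\frac{n_P}{n}\Big)^2
=\sum_{P,X}a_{P,X}^2-\frac1n\sum_Pn_P^2
=\sum_X|\R_X|-\frac{|\R|}{n}.
\end{equation}
If $\C$ is $r$-balanced, the right-hand side is $nr-n^2r/n=0$, and \eqref{eq:equal} follows.
\end{proof}

Identity \eqref{eq:var} holds in every scheme, so we have also proved the following.

\begin{corollary}\label{cor:count}
A scheme with $n$ fibers satisfies $|\R|\leq n\sum_X|\R_X|$, with equality if and only if it is balanced.
\end{corollary}

\begin{corollary}\label{cor:faithful}
Let $X$ and $Y$ be fibers of a balanced scheme. Then $|X|=|Y|$, and $M\A_{X,Y}\neq0$ for every nonzero $M\in\A_{X,X}$.
\end{corollary}

\begin{proof}
By \eqref{eq:equal} all blocks in \eqref{eq:block} are square. Filling them with identity matrices gives $E\in\A_{X,Y}$ and $F\in\A_{Y,X}$ with $EF=I_X$ and $FE=I_Y$. Hence $|X|=\tr(EF)=\tr(FE)=|Y|$, and $ME=0$ implies $M=MEF=0$.
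\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
The matrices $J_{X,Y}/\sqrt{|X||Y|}$ multiply as matrix units and span an ideal of $\A$. This ideal is thus a summand of \eqref{eq:wed}. Its identity is $P_0=\sum_XJ_{X,X}/|X|$, and $a_{P_0,X}=1$ for all $X$. By \eqref{eq:block},
\begin{equation}\label{eq:gram}
|\R_{X,Y}|=1+\sum_{P\neq P_0}a_{P,X}a_{P,Y}.
\end{equation}
Every $P$ has $a_{P,X}>0$ for some $X$, so (i) follows.

Suppose that $\C$ decomposes as in (ii). By \eqref{eq:gram} with $Y=X$, the number of $P\neq P_0$ with $a_{P,X}>0$ is zero for a fiber $X$ of $\C_1$ and one for a fiber $X$ of $\C_2$. By \eqref{eq:gram} with $Y\neq X$, all fibers of $\C_2$ give the same $P$. Hence $|\p(\C)|=2$.

Conversely, let $\p(\C)=\set{P_0,P}$ with $P\neq P_0$. By \eqref{eq:gram} it suffices to show that $a=a_{P,X}$ is at most $1$ for each $X$, for then the fibers with $a=1$ form $\C_2$. This bound is known \cite[(4.2)]{H75}, and we include a proof. Let $\chi$ be the character of $W_P$ and $\mu\geq1$ its multiplicity in $\CC^V$. Since $P=I-P_0$,
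\[
\mu\chi(A_R)=\tr(A_RP)=\tr(A_R)-d_R\qquad(R\in\R_X).
\]
For $R=\Delta_X$ this reads $\mu a=|X|-1$. For each of the $a^2$ other members of $\R_X$ it gives $\mu\mid d_R$, because $\chi(A_R)$ is a sum of eigenvalues of $A_R$ and so an algebraic integer. These $a^2$ valencies add up to $|X|-1$. Thus $\mu a^2\leq\mu a$.
\end{proof}

\section{Reduced $(m,n,r)$-schemes}\label{sec:red}

In a reduced scheme every basis relation between distinct fibers has valency at least $2$. We combine this with one standard fact about coprime valencies (compare \cite[Chapter 1]{Z} and \cite[Lemmas 2.2, 2.3]{HS}).

\begin{lemma}\label{lem:coprime}
In an $(m,n,r)$-scheme let $R\in\R_{X,Y}$ and $S\in\R_{Y,Z}$ have coprime valencies, the smaller being $a$ and the larger $b$. Then $A_RA_S$ is a multiple of a single $A_T$, where $d_T\mid ab$ and $d_T\geq b$. If $\gcd(b,m)<a$, then $d_T>b$.
\end{lemma}

\begin{proof}
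There are $m\,d_Tc_{RS}^T$ triples $(x,y,z)$ with $(x,y)\in R$, $(y,z)\in S$ and $(x,z)\in T$. Counting them from $R$ and from $S$ shows that $d_Tc_{RS}^T$ is divisible by $d_R$ and $d_S$, hence by $ab$. As $\sum_Td_Tc_{RS}^T=ab$, just one $T$ occurs, and $d_Tc_{RS}^T=ab$. Since $c_{RS}^T\leq a$, we get $d_T\geq b$.

Suppose that $d_T=b$. After transposing we may assume that $d_R=a=c_{RS}^T$. Then each $S^t(z)$ contains every set $R(x)$ that it meets. It is therefore a union of classes of the equivalence relation on $Y$ generated by lying in a common $R(x)$. This relation is the support of $(A_R^tA_R)^m\in\A$, so its classes have a common size, which is at least $a$. That size divides both $b$ and $m$.
\end{proof}

The next argument is a condensed form of the one in \cite{HS}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:3}]
Suppose that $X$ and $Y$ are distinct fibers. The $r$ members of $d_{X,Y}$ are at least $2$ and have sum $m$, which proves (i).

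In case (ii), choose $R\in\R_{X,Y}$ with $p\nmid d_R$. By Lemma~\ref{lem:coprime}, for each $S\in\R_X$ the support of $A_SA_R$ is a basis relation $f(S)$. These products add up to $d_RJ_{X,Y}$, so $f:\R_X\to\R_{X,Y}$ is onto, and hence one-to-one. As $d_R\geq2$, there are $(x,y),(x',y)\in R$ with $x\neq x'$. The basis relation $S$ containing $(x,x')$ satisfies $f(S)=R=f(\Delta_X)$, a contradiction.
\end{proof}

\section{Enumeration of valencies for $m\leq11$}\label{sec:enum}

Throughout this section $X$ and $Y$ are distinct fibers of a reduced $(m,n,r)$-scheme with $m\leq11$. Then $r\leq m/2$, and $r\geq2$ because $|X|>1$. We determine $d_{X,Y}$ and then show that there is no third fiber.

\begin{lemma}\label{lem:six}
The multiset $d_{X,Y}$ is none of $\set{2,2,3,3}$, $\set{3,3,4}$, $\set{3,4,4}$.
\end{lemma}

\begin{proof}
Otherwise $m\in\set{10,11}$. By Lemma~\ref{lem:coprime}, the product of a basis relation of valency $3$ and one of valency $2$ or $4$, in either order, is then a basis relation of valency $6$. Applied to $\R_{X,Y}$ and $\R_{Y,X}$, this gives $6\in d_{X,X}$. So $d_{X,X}$ is $\set{1,1,2,6}$, $\set{1,3,6}$ or $\set{1,4,6}$, respectively. Applied to $\R_X$ and $\R_{X,Y}$, it now gives $6\in d_{X,Y}$, which is false.
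\end{proof}

We regard each member of $\R_{X,Y}$ as a bipartite graph on $X\cup Y$.

\begin{lemma}\label{lem:two}
If $2\in d_{X,Y}$, then either $d_{X,Y}=\set{2,3,3}$, or $d_{X,Y}=\set{2,2,2,2}$ and some member of $\R_{X,Y}$ consists of two $8$-cycles.
\end{lemma}

\begin{proof}
Any $R\in\R_{X,Y}$ of valency $2$ is a disjoint union of cycles. The pairs at a given distance in this graph form a union of basis relations, as one sees from the powers of $A_R+A_R^t$. In particular, the cycles have a common length $2k$, and $k\mid m$. If $k$ were odd, the antipodal pairs would give a basis relation of valency $1$ between $X$ and $Y$. If $k=m$, the distances $0,2,\dots,m$ on $X$ would give $r>m/2$. So $k$ is an even proper divisor of $m$, that is, $k=2$ or $(k,m)=(4,8)$. In the latter case the distances $0,2,4,\infty$ on $X$ force $r=4$, and the second alternative holds.

We may now assume that every $R\in\R_{X,Y}$ of valency $2$ consists of $4$-cycles. For such an $R$, exchanging the two points of $X$ on each cycle is an involution $T\in\R_X$ with $A_TA_R=A_R$. This involution does not depend on $R$. Indeed, the members of $\R_X$ of valency $1$ form a group acting freely on $X$. Its order $h$ divides $m$, and $h<r\leq m/2$, since $h=r$ would give $m=r$. Hence $h\leq m/3<4$, and the group has at most one involution.

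Left multiplication by $A_T$ permutes the matrices $A_S$ with $S\in\R_{X,Y}$. By Corollary~\ref{cor:faithful} with $M=A_T-I_X$, it does not fix them all. So it exchanges two relations $S\neq S'$, whose common valency is at least $3$. As $m$ is even, $d_{X,Y}$ is $\set{2,3,3}$, $\set{2,2,3,3}$ or $\set{2,4,4}$. The second is excluded by Lemma~\ref{lem:six}. In the third, $d_{X,X}=\set{1,1,8}$. The matrix $A_SA_S^t$ equals $4$ on $\Delta_X$, and it vanishes on $T$ because $S(x')=S'(x)$ for $(x,x')\in T$. Its row sums on $X$ are thus $4$ modulo $8$, whereas they equal $16$.
\end{proof}

\begin{proposition}\label{prop:list}
The multiset $d_{X,Y}$ is $\set{3,4}$, $\set{5,6}$, $\set{2,3,3}$ or $\set{2,2,2,2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two} we may assume that all members of $d_{X,Y}$ are at least $3$, so that $r\leq3$.

If $r=2$, take $R\in\R_{X,Y}$ of valency $d$ with $3\leq d\leq m/2$. Then $A_RA_R^t=dI_X+\lambda(J_{X,X}-I_X)$ for an integer $\lambda$, whence $d(d-1)=\lambda(m-1)$. This leaves $(d,m)=(3,7)$ and $(5,11)$.

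If $r=3$, Lemma~\ref{lem:six} leaves $\set{3,3,5}$ and $\set{3,3,3}$. In the first case Lemma~\ref{lem:coprime} yields a valency $15>m$. In the second, both members of $\R_X\setminus\set{\Delta_X}$ have even valency: either they are undirected regular graphs on nine points, or they are transposes of each other and have valency $4$. For distinct $R,S\in\R_{X,Y}$ the matrix $A_RA_S^t$ has zero diagonal, so its row sums on $X$ are even. But they equal $9$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:4}]
Suppose that $X,Y,Z$ are distinct fibers. The four multisets in Proposition~\ref{prop:list} have different parameters $(m,r)$, so $d_{X,Y}=d_{Y,Z}=d_{X,Z}$.

In the first three cases the largest valency $b$ is prime to $m$, and $b-1\geq2$ is also a valency. Take $R\in\R_{X,Y}$ of valency $b-1$ and $S\in\R_{Y,Z}$ of valency $b$. Lemma~\ref{lem:coprime} gives a member of $d_{X,Z}$ greater than $b$, a contradiction.

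In the last case we finish as in \cite[Section 5]{HS}. By Lemma~\ref{lem:two} there are $R\in\R_{X,Y}$ and $S\in\R_{Y,Z}$ each consisting of two $8$-cycles. In either graph the distances $0,2,4,\infty$ define the four members of $\R_Y$, and only distance $2$ has valency $2$. So for $x\in X$ the two points of $R(x)$ are at distance $2$ in $S$ as well, and have exactly one common neighbor in $Z$. Row $x$ of $A_RA_S$ therefore has exactly three nonzero entries. This is impossible, since every member of $\R_{X,Z}$ has valency $2$.
\end{proof}

\end{document}
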